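\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Actions of $\SAut(F_n)$ and Borel's formula]
{Actions of automorphism groups of free groups and Borel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F28, 57S17, 57S25}
\keywords{automorphism groups of free groups, Smith theory, Borel's formula,
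generalized manifolds}

\begin{abstract}
Let $n\ge 3$. Bridson and Vogtmann proved that $\SAut(F_n)$ has no non-trivial
action by homeomorphisms on a generalized $\Z_2$-homology sphere of dimension
below $n-1$, or on a $\Z_2$-acyclic $\Z_2$-homology manifold of dimension below
$n$. We give a short proof in the same generality, by counting orbits of
hyperplanes in two elementary abelian $2$-groups. The proof involves no induction
on $n$, no local Smith theory, and no identification of quotients of $\SAut(F_n)$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of the free group $F_n$ shares many of the rigidity
properties of $\GL(n,\Z)$, and one way to test the analogy is to ask how small a
space it can act on. Write $\SAut(F_n)$ for the kernel of the determinant map
$\Aut(F_n)\to\GL(n,\Z)\to\{\pm1\}$. This group maps onto $\SL(n,\Z)$, so it acts
on $\R^n$ and on $\bS^{n-1}$. In \cite{BV}, Bridson and Vogtmann showed that these
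dimensions cannot be lowered, even for actions by homeomorphisms on homology
manifolds. Our purpose is to give a simpler proof of their two main theorems.
(The definitions are recalled in section \ref{s:top}.)

\begin{theorem}\label{t:sphere}
Let $n\ge3$ and let $X$ be a generalized $d$-sphere over $\Z_2$ with $d<n-1$.
Then every homomorphism $\SAut(F_n)\to\Homeo(X)$ is trivial.
\end{theorem}

\begin{theorem}\label{t:acyclic}
Let $n\ge3$ and let $X$ be a $\Z_2$-acyclic homology manifold over $\Z_2$ of
dimension $d<n$. Then every homomorphism $\SAut(F_n)\to\Homeo(X)$ is trivial.
\end{theorem}

The usual consequences follow at once.

\begin{corollary}
If $n$ and $X$ are as in either theorem, then $\SL(n,\Z)$ acts only trivially on
$X$, and all actions of $\Aut(F_n)$ and $\GL(n,\Z)$ on $X$ factor through the
determinant.
\end{corollary}

The proof in \cite{BV} is an induction on $n$, with separate arguments for $n=3$
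and $n=4$. The induction passes to fixed point sets, so it needs the local Smith
theorem to see that these are again homology manifolds, and a separation lemma to
exclude fixed point sets of codimension one. It also needs Smith's bound on the
rank of an elementary abelian group acting effectively, and the fact that
commuting involutions with the same fixed points coincide; both are derived there
from a formula of Borel. The algebraic part uses Gersten's presentation of
$\SAut(F_n)$ and the simplicity of $\SL(n,\Z_2)$.

We shall apply Borel's formula directly, and only to compact cohomology spheres.
It shows that an action of an elementary abelian $2$-group $E$ on $X$ singles out
fewer than $n$ hyperplanes of $E$, whose intersection acts trivially. The
normalizer of $E$ permutes these hyperplanes. So if all of its orbits on
hyperplanes have at least $n$ elements, then the whole of $E$ acts trivially. We
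use this first for the group of even sign changes of a basis, and then for a group
generated by the images of $n-1$ Nielsen automorphisms. One small orbit occurs,
when $n=4$, and it takes a few extra lines. Apart from Borel's formula, the only
results quoted in the proof are the global Smith theorem, Poincar\'e duality, and
the fact that the Nielsen automorphisms generate $\SAut(F_n)$.

Several ingredients come from earlier work. The subgroups that we use all appear
in \cite{BV}, and the commutator calculations of section \ref{s:alg} are adapted
from there. Combining Borel's formula with conjugacy of hyperplanes is a known
device for finite groups. In particular, Guazzi and Zimmermann
\cite[Lemma 1 and \S3.2]{GZ} make the count of our second step for smooth actions
of finite linear groups. The count in our first step is modelled on the
eigenspace decompositions used for linear representations by Potapchik and
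Rapinchuk \cite{PR} and by Kielak \cite{Ki}. Our contribution is the observation
that this count remains available for homeomorphisms, and that the two counts
together replace the induction.

The other approaches that we know rest on rank bounds, and none covers Theorems
\ref{t:sphere} and \ref{t:acyclic}. Parwani \cite{Pa} and Zimmermann \cite{Zi}
treat smooth actions of $\SL(n,\Z)$ on homology spheres, using the normal subgroup
theorem and the congruence subgroup property. Ye \cite{Ye} treats manifolds of
dimension at most $n-2$ under a condition on the Euler characteristic. The shorter
argument with $3$-torsion in \cite{BV}, taken further in \cite{BGV}, requires $n$
to be even and the coefficients to be $\Z_3$. In a brief final section we shorten
the algebraic part of that argument too.

\section{Linear actions}

This section is motivation and is not used later. By a \emph{hyperplane} in a
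finite elementary abelian $2$-group $E$ we mean a subgroup of index two.

Suppose that $E$ acts linearly on $\R^d$, and let $\cH$ be the set of kernels of
the non-trivial characters that occur. Then $\cH$ has at most $d$ members, their
intersection acts trivially, and any linear map normalizing the action permutes
them. An action by homeomorphisms has no eigenspaces. But the multiplicity of the
character with kernel $H$ is $\dim(\R^d)^H-\dim(\R^d)^E$, and Smith theory gives a
meaning to such differences. Borel's formula says that they still add up to the
codimension of the fixed point set of $E$. This is all that we shall need.

\section{Concerning elementary abelian subgroups}\label{s:alg}

\subsection{Notation}

Let $n\ge3$ and let $a_1,\dots,a_n$ be a basis of $F_n$. We follow the conventions
of \cite{BV}: the product $\alpha\beta$ of two automorphisms means $\alpha$
followed by $\beta$, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. For
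$i\ne j$ put
\[
\lambda_{ij}\colon a_i\mapsto a_ja_i,\qquad
\rho_{ij}\colon a_i\mapsto a_ia_j,\qquad
e_i\colon a_i\mapsto a_i^{-1},
\]
the other basis elements being fixed in each case. Let $\SW_n$ be the group of
signed permutations of the basis that have determinant $1$. Any permutation can be
corrected by one $e_k$ to give an element of $\SW_n$. The products of an even
number of the $e_i$ form a normal subgroup $\SN\cong\Z_2^{n-1}$ of $\SW_n$. We
write $\Delta=e_1\cdots e_n$.

The following relations are checked by evaluating on the basis. In (R1) and (R3)
the indices $i,j,k$ are distinct.
\begin{itemize}
\item[(R1)] $[\lambda_{ij},\lambda_{jk}]=\lambda_{ik}$.
\item[(R2)] $\lambda_{ij}$ commutes with every $\rho_{il}$. It also commutes with
$\lambda_{kl}$ and $\rho_{kl}$ whenever $k\notin\{i,j\}$ and $l\ne i$.
\item[(R3)] $e_ie_j$ conjugates $\lambda_{ij}$ to $\rho_{ij}$, and $e_je_k$
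conjugates $\lambda_{ij}$ to $\lambda_{ij}^{-1}$.
\item[(R4)] A signed permutation whose underlying permutation interchanges $i$ and
$j$ conjugates $\lambda_{ij}$ to one of $\lambda_{ji}^{\pm1},\rho_{ji}^{\pm1}$.
\end{itemize}
By Nielsen's theorem, the $\lambda_{ij}$ and $\rho_{ij}$ generate $\SAut(F_n)$
(see \cite{Ge}). They are all conjugate under $\SW_n$, so \emph{a homomorphism
from $\SAut(F_n)$ that kills one $\lambda_{ij}$ is trivial}. In particular, (R1)
shows that $\SAut(F_n)$ is perfect.

For the rest of this section, $\phi\colon\SAut(F_n)\to G$ is a homomorphism to an
arbitrary group.

\subsection{Sign changes}

\begin{lemma}\label{l:orbits}
Suppose that the $\SW_n$-orbit of a hyperplane $H<\SN$ has fewer than $n$
elements. Then $n=4$ and $\Delta\in H$.
\end{lemma}

\begin{proof}
Identify $\SN$ with the vectors of even weight in $\Z_2^n$. Each hyperplane has an
equation $\sum_{i\in I}x_i=0$, where $I$ is a proper non-empty subset of
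$\{1,\dots,n\}$, unique up to taking the complement. The group $\SW_n$ acts
through the full symmetric group. So if $|I|=k$, the orbit has $\binom nk\ge n$
elements unless $n=2k$, in which case it has $\frac12\binom nk$. For $n=2k\ge6$
this number is at least $\frac12\binom n2>n$. There remains $n=4$, $k=2$, and then
$\Delta=(1,1,1,1)$ satisfies the equation.
\end{proof}

\subsection{A column of Nielsen automorphisms}

Let $V\cong\Z_2^{n-1}$ be a vector space with basis $v_2,\dots,v_n$.

\begin{lemma}\label{l:column}
If $\phi(\SN)=1$, then $v_j\mapsto\phi(\lambda_{j1})$ defines a homomorphism
$\psi\colon V\to G$. For each $\alpha\in\GL(V)$ there is $g\in G$ with
$\psi(\alpha(v))=g\psi(v)g^{-1}$ for all $v\in V$.
\end{lemma}

\begin{proof}
Put $t_j=\phi(\lambda_{j1})$. The $t_j$ commute by (R2), and (R3) gives $t_j^2=1$
and $t_j=\phi(\rho_{j1})$. Thus $\psi$ is well defined. Take distinct $j,k\ge2$
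and let $g=\phi(\lambda_{jk})$. Then $gt_kg^{-1}=t_jt_k$ by (R1). By (R2), $g$
commutes with $t_l$ for $l\ne j,k$, and also with $t_j=\phi(\rho_{j1})$. So $g$
realizes the elementary transvection $v_k\mapsto v_j+v_k$, and these transvections
generate $\GL(V)$.
\end{proof}

\subsection{The case $n=4$}

The first of the next two lemmas holds for all $n\ge3$.

\begin{lemma}\label{l:swap}
If $\phi(\lambda_{ij})=\phi(\theta)$ for some $i\ne j$ and some
$\theta\in\{\lambda_{ji}^{\pm1},\rho_{ji}^{\pm1}\}$, then $\phi$ is trivial.
\end{lemma}

\begin{proof}
For $k\ne i,j$, relations (R1) and (R2) give
$\phi(\lambda_{kj})=\phi([\lambda_{ki},\lambda_{ij}])=\phi([\lambda_{ki},\theta])=1$.
\end{proof}

\begin{lemma}\label{l:four}
If $n=4$, $\phi(\Delta)=1$ and $\phi(\SN)\ne1$, then $G$ contains a copy of
$\Z_2^4$.
\end{lemma}

\begin{proof}
Let $P<\SW_4$ be the group of order $32$ generated by $\SN$ and the permutations
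$(12)(34)$ and $(13)(24)$. These permutations preserve each partition of
$\{1,2,3,4\}$ into pairs, so they centralize $\SN/\langle\Delta\rangle$. Hence
$P/\langle\Delta\rangle\cong\Z_2^4$, and it suffices to show that no
$w\in P\smallsetminus\langle\Delta\rangle$ lies in $\ker\phi$. If $w\in\SN$ then
$w=e_ie_j$, and its conjugates generate $\SN$. If $w\notin\SN$ then its underlying
permutation interchanges two indices, so $\phi(w)=1$ would make $\phi$ trivial, by
(R4) and Lemma \ref{l:swap}. In both cases $\phi(w)=1$ contradicts
$\phi(\SN)\ne1$.
\end{proof}

\section{Actions on homology manifolds}\label{s:top}

\subsection{Compactification}

All coefficients in this section are $\Z_2$. As in \cite{BV}, we write $H^c_*$ for
Borel--Moore homology with compact supports and $H^*_c$ for sheaf cohomology with
compact supports. A \emph{$d$-dimensional homology manifold} is a (first-countable)
locally compact Hausdorff space $X$, of finite dimension over $\Z_2$, whose local
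homology sheaves vanish except in degree $d$, where the sheaf is locally constant
with stalk $\Z_2$. It is a \emph{generalized $d$-sphere} if
$H^c_*(X)\cong H^c_*(\bS^d)$, and it is \emph{acyclic} if $H^c_*(X)$ is the
homology of a point.

A locally constant sheaf with stalk $\Z_2$ is constant. So Poincar\'e duality
\cite[V.9.2]{Br} gives isomorphisms
\begin{equation}\label{e:PD}
H^k_c(U)\cong H^c_{d-k}(U)
\end{equation}
for all open $U\subseteq X$, compatible with inclusions of open sets. We use
nothing else about homology manifolds. Note that if $U\neq\emptyset$, then a point
of $U$ defines a class in $H^c_0(U)$ whose image in $H^c_0(X)$ is non-zero, as one
sees by mapping $X$ to a point.

If $X$ is a generalized $0$-sphere, then $H^0_c(X)$ has dimension two, and
$H^0_c(U)\ne0$ for each non-empty open $U$. So $X$ cannot contain three disjoint
non-empty open sets, and it has at most two points. A perfect group acts trivially
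on such a space. \emph{From now on, $X$ is either a generalized $d$-sphere with
$1\le d<n-1$ or an acyclic homology manifold of dimension $d<n$.} Put $Y=X$ in the
first case, and let $Y=X\cup\{\infty\}$ be the one-point compactification in the
second. Homeomorphisms of $X$ extend to $Y$, fixing $\infty$.

By a \emph{cohomology $r$-sphere} we mean a compact Hausdorff space, of finite
cohomological dimension over $\Z_2$, with the sheaf cohomology of $\bS^r$. The
empty set is the case $r=-1$. No local condition is imposed.

\begin{lemma}\label{l:Y}
$Y$ is a cohomology $d$-sphere. If a closed subset $F\subseteq Y$, containing
$\infty$ in the acyclic case, is also a cohomology $d$-sphere, then $F=Y$.
\end{lemma}

\begin{proof}
In both cases $H^c_0(X)=\Z_2$. If $X$ is a generalized sphere then
$H^0_c(X)\cong H^c_d(X)\ne0$, so $X$ has a non-empty compact open subset. This
subset is all of $X$, since otherwise $H^c_0(X)$ would be the sum of two non-zero
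spaces. Thus $X$ is compact. In the acyclic case $\widetilde H^*(Y)=H^*_c(X)$, and
adding a point does not affect finiteness of dimension. The first assertion now
follows from \eqref{e:PD}.

Suppose that $U=Y\smallsetminus F$, an open subset of $X$, is non-empty. In the
exact sequence
\[
H^d_c(U)\longrightarrow H^d_c(X)\longrightarrow H^d_c(F\cap X)
\longrightarrow H^{d+1}_c(U),
\]
duality shows that the last group is zero. It identifies the first map with
$H^c_0(U)\to H^c_0(X)=\Z_2$, which is onto. Therefore
$\widetilde H^d(F)=H^d_c(F\cap X)=0$, a contradiction.
\end{proof}

\subsection{Borel's formula}

Part (i) of the following classical theorem is the global Smith theorem
\cite[II.19]{Br}, applied to one involution at a time. Part (ii) is
\cite[Theorem XIII.2.3]{Bo}.

\begin{theorem}[Smith, Borel]\label{t:borel}
Let a finite elementary abelian $2$-group $E$ act on a cohomology $m$-sphere
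$\Sigma$.
\begin{itemize}
\item[(i)] For each subgroup $A\le E$, the fixed point set $\Sigma^A$ is a
cohomology $r(A)$-sphere, with $-1\le r(A)\le m$.
\item[(ii)] Summing over all hyperplanes $H<E$, one has
\[
m-r(E)=\sum_H\bigl(r(H)-r(E)\bigr).
\]
\end{itemize}
\end{theorem}

Each summand is non-negative, by (i) applied to the action of $E$ on $\Sigma^H$.

\begin{prop}\label{p:key}
Let $E$ be a finite elementary abelian $2$-group and let
$\psi\colon E\to\Homeo(X)$ be a homomorphism. There is a set $\cH$ of fewer than
$n$ hyperplanes of $E$ with the following properties.
\begin{itemize}
\item[(a)] The intersection of the members of $\cH$ acts trivially on $X$. In
particular, $\psi$ is trivial if $\cH$ is empty.
\item[(b)] $\cH$ is invariant under each $\alpha\in\Aut(E)$ for which there is
$g\in\Homeo(X)$ with $\psi(\alpha(v))=g\psi(v)g^{-1}$ for all $v\in E$.
\end{itemize}
\end{prop}

\begin{proof}
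Apply Theorem \ref{t:borel} to $Y$, and let $\cH$ be the set of hyperplanes $H$
with $r(H)>r(E)$. By the formula, $|\cH|\le d-r(E)$. In the sphere case this is at
most $d+1<n$. In the acyclic case $E$ fixes $\infty$, so $r(E)\ge0$ and the bound
is at most $d<n$. Property (b) holds because $g$ maps $Y^H$ homeomorphically onto
$Y^{\alpha(H)}$.

For (a), let $K$ be the intersection (so $K=E$ if $\cH$ is empty), and apply the
formula to the action of $E$ on $Y^K$. For $H\in\cH$ we have $K\le H$, hence
$(Y^K)^H=Y^H$. Discarding the other summands, we get
\[
r(K)-r(E)\ \ge\ \sum_{H\in\cH}\bigl(r(H)-r(E)\bigr)\ =\ d-r(E).
\]
Thus $r(K)=d$, and $Y^K=Y$ by Lemma \ref{l:Y}.
\end{proof}

\subsection{Proof of Theorems \ref{t:sphere} and \ref{t:acyclic}}

Let $\phi\colon\SAut(F_n)\to\Homeo(X)$ be a homomorphism.

We first show that $\phi(\SN)=1$. Proposition \ref{p:key}, applied to $\SN$, gives
an $\SW_n$-invariant set of fewer than $n$ hyperplanes. If $n\ne4$, this set is
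empty by Lemma \ref{l:orbits}, so $\phi(\SN)=1$. If $n=4$, all of its members
contain $\Delta$, so $\phi(\Delta)=1$. Were $\phi(\SN)$ non-trivial, Lemma
\ref{l:four} would then give an effective action of $\Z_2^4$ on $X$. This
contradicts Proposition \ref{p:key}(a), since any three hyperplanes in $\Z_2^4$
have non-trivial intersection.

Now apply Proposition \ref{p:key} to the homomorphism $\psi\colon V\to\Homeo(X)$
of Lemma \ref{l:column}. It gives a $\GL(V)$-invariant set of fewer than $n$
hyperplanes. But $\GL(V)$ is transitive on the hyperplanes of $V$, and there are
$2^{n-1}-1\ge n$ of them. So the set is empty and $\psi$ is trivial. Hence
$\phi(\lambda_{21})=1$, and $\phi$ is trivial. \qed

\begin{remark}
When $n=4$, the first step cannot be carried out inside $\SW_4$ alone. This group
lies in $\mathrm{SO}(4)$, so it acts on the $3$-dimensional space of self-dual
$2$-forms, and $\SN$ acts non-trivially there.
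\end{remark}

\section{Coefficients in $\Z_3$}

Let $n=2m\ge4$. Theorems 1.5 and 1.6 of \cite{BV} are the analogues of Theorems
\ref{t:sphere} and \ref{t:acyclic} over $\Z_3$. They rest on two facts. The first
is Smith's bound (\cite{Sm}, \cite[Theorem 4.7]{BV}): the group $\Z_3^m$ has no
effective action on a generalized sphere over $\Z_3$ of dimension below $2m-1$, or
on a $\Z_3$-acyclic homology manifold over $\Z_3$ of dimension below $2m$. We
leave this unchanged. The second is \cite[Proposition 3.4]{BV}, which Lemma
\ref{l:swap} reduces to a single calculation.

For odd $i<n$, let $R_i$ be the automorphism of order $3$ given by
$a_i\mapsto a_{i+1}^{-1}$ and $a_{i+1}\mapsto a_{i+1}^{-1}a_i$, the other basis
elements being fixed. The $R_i$ generate a subgroup $T\cong\Z_3^m$ of
$\SAut(F_n)$.

\begin{prop}
A homomorphism $\phi$ from $\SAut(F_{2m})$, $m\ge2$, that kills a non-trivial
element $t\in T$ is trivial.
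\end{prop}

\begin{proof}
After inverting $t$ if necessary, we have $t=R_iu$, where $u$ is a product of
generators of $T$ other than $R_i$. Put $j=i+1$. Then $u$ commutes with $R_i$ and
$\lambda_{ji}$, and evaluating on $a_i$ and $a_j$ gives
\[
t^{-1}\lambda_{ji}\,t=R_i^{-1}\lambda_{ji}R_i=\lambda_{ij}^{-1}.
\]
So $\phi(\lambda_{ij})=\phi(\lambda_{ji}^{-1})$, and Lemma \ref{l:swap} applies.
\end{proof}

\end{document}
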